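\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\title{On geodesics and escaping light in spherical and convex Rindler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
All timelike and null geodesics are obtained for the Rindler space surrounding an arbitrary smooth convex hole. In the spherical Rindler and Huang--Sun frames they are written in elementary functions, for any angular momentum. The proper time spent by a free particle outside the horizon is bounded sharply from both sides, and the escaping light rays are determined exactly. Among convex holes of given mean width, the spherical one is shown to be the unique maximizer of the light that escapes from the accelerated observers, at every radius and every time $t\ge0$. The proof rests on a sharp inequality for the mean area of the caps of a convex surface.
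\end{abstract}

\section{Introduction}
Observers who accelerate radially away from a ball in Minkowski space receive no signal from its interior. The region accessible to them is spherical Rindler space, whose gravitational entropy was computed by Balasubramanian et al.\ \cite{BCCB}. Huang and Sun \cite{HS} had considered the same geometry, together with a spherical version of the Huang--Guo frame \cite{HG}, in which all observers share one acceleration. They also found the radial light rays of the latter frame.

Culetu \cite{HC} integrated the geodesic equations of both metrics for radial motion. In spherical Rindler space he found $r=E/(g\cosh gt)$ for particles and $r\propto e^{-gt}$ for ingoing light. His method uses the conservation of the Rindler energy $E$, which is lost when the angular momentum does not vanish. The radial solutions are also independent of the radius of the hole, so they cannot tell the spherical horizon from the planar one.

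Ju et al.\ \cite{JPSW} showed that the hole need not be round: in flat space, the boundary of any convex region is the horizon of a regular family of accelerated observers. In other directions, Paithankar and Kolekar \cite{PK} studied Rindler horizons in the Schwarzschild geometry, and Le\'on \cite{EL} examined orbits in curved static metrics modelled on the Rindler form. To our knowledge, the non-radial geodesics around a Rindler hole, and their dependence on its shape, have not been worked out.

Our first aim is to find all causal geodesics for every smooth convex hole (Secs.\ 3 and 5). This part is elementary, since the geodesics are straight lines in Minkowski space. Our second aim is to use the solution to compare different horizons. Let $P$ be the probability that a photon, emitted isotropically by an accelerated observer, never crosses the horizon (cf.\ Synge \cite{JS} for the Schwarzschild case). We prove in Sec.\ 4 that, for any hole of mean width $2b$ and any surface $\Sigma$ of constant $r>0$ and $t\ge0$,
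\begin{equation}
\int_\Sigma P\,dA\le 2\pi\,(b+r\cosh gt)^2\,\frac{re^{gt}}{b+re^{gt}},
\label{main}
\end{equation}
with equality only for spherical Rindler space. The restriction on $t$ cannot simply be dropped. A companion inequality, for the escaping part of a photon gas, holds at all times.

Both follow from an averaged form of Archimedes' formula for the area of a spherical cap, which we believe to be new. The nearest results known to us are those of Lai \cite{ML} and of Ghomi, Howard and Lai \cite{GHL}, who characterize the sphere by the constancy of the area contained in slabs of one fixed width.

The speed of light is set to unity throughout.

\section{Rindler spacetime around a convex hole}
Let $(\eta,x)$, $x\in\mathbb{R}^3$, be inertial coordinates. The hole is a compact convex set $K$ in the slice $\eta=0$. Its support function $h(n)=\max_{y\in K}y\cdot n$, with $n$ a unit vector, is assumed smooth. We recall some standard facts \cite{RS}. The support plane with normal $n$ touches $K$ at a single point $y(n)$, and
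\begin{equation}
y=hn+\nabla h,\qquad dy=B\,dn,\qquad B=\nabla\nabla h+h\,\mathbf{1}\ge0 ,
\end{equation}
where $\nabla$ acts on the unit sphere. The eigenvalues $R_1,R_2$ of $B$ are the principal radii of curvature. Every $x\notin K$ can be written uniquely as $y(n)+\lambda n$, where
\begin{equation}
\lambda=\mathrm{dist}(x,K)=\max_{n}\,[\,x\cdot n-h(n)\,]
\label{dist}
\end{equation}
and the maximum is attained at that $n$ only. Half the mean width of $K$ is
\begin{equation}
b=\frac1{4\pi}\int h\,dn ,
\end{equation}
which is the radius when $K$ is a ball. If $\mathcal A$ is the area of $\partial K$, then Steiner's formula for the area $A$ of the surface $\lambda=\mathrm{const}$ and Minkowski's inequality read
\begin{equation}
A=4\pi(b+\lambda)^2-(4\pi b^2-\mathcal A),\qquad \mathcal A\le4\pi b^2 .
\label{steiner}
\end{equation}

The Rindler space of the hole is the region $\lambda>|\eta|$ \cite{JPSW}. It is covered by the coordinates $(t,r,n)$ defined by
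\begin{equation}
\eta=r\sinh gt,\qquad \lambda=r\cosh gt,\qquad x=y(n)+\lambda n,
\end{equation}
with $g>0$ constant. Since $dx=n\,d\lambda+(B+\lambda)\,dn$, the metric becomes
\begin{equation}
ds^2=-g^2r^2dt^2+dr^2+\big|(B+r\cosh gt)\,dn\big|^2 .
\label{metric}
\end{equation}
For a ball the last term is $(b+r\cosh gt)^2d\Omega^2$, and \eqref{metric} is the metric of \cite{BCCB,HC}.

A static observer, with $r$ and $n$ fixed, has the inertial velocity $n\tanh gt$ and the proper acceleration $1/r$. The surface gravity of the horizon $r=0$ is therefore $g$ for every shape. The shape enters through the expansion scalar,
\begin{equation}
\Theta=\frac{\sinh gt}{R_1+r\cosh gt}+\frac{\sinh gt}{R_2+r\cosh gt}.
\end{equation}
We shall also need the null coordinates
\begin{equation}
U=\lambda-\eta=re^{-gt},\qquad V=\lambda+\eta=re^{gt}.
\end{equation}

\section{Non-radial geodesics}
Every causal geodesic is an arc of a line
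\begin{equation}
x=x_0+v\eta,\qquad |v|\le1 .
\end{equation}
Along this line $\lambda-\eta$ is non-increasing and $\lambda+\eta$ is non-decreasing. Hence the line enters the Rindler region if and only if $x_0\notin K$, and it stays there during a single interval $-T_-<\eta<T_+$. Put
\begin{equation}
p(n)=x_0\cdot n-h(n).
\end{equation}
According to \eqref{dist}, the line contains an event with coordinates $(t,r)$ exactly when
\begin{equation}
\max_n\,\big[\,p(n)-r\,(\cosh gt-v\cdot n\,\sinh gt)\,\big]=0 .
\end{equation}
The coefficient of $r$ is positive, and $p$ is positive somewhere. For each real $t$ there is thus one solution $r>0$. \emph{The general causal geodesic of \eqref{metric} is}
\begin{equation}
r(t)=\max_n\frac{x_0\cdot n-h(n)}{\cosh gt-v\cdot n\,\sinh gt},
\label{geod}
\end{equation}
\emph{and its angular position $n(t)$ is the unique maximizer.} For $|v|<1$ the proper time is $\tau=r\sinh gt/\gamma$, with $\gamma=(1-v^2)^{-1/2}$. Each fraction in \eqref{geod} with $p(n)>0$ is then a radial trajectory of \cite{HC}, shifted in time, and the true orbit is their upper envelope.

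For a ball centred at the origin the maximum can be evaluated. Let $\rho_0=|x_0|>b$, and let $v_\parallel$, $v_\perp$ be the components of $v$ along and across $x_0$. The condition $|x_0+vr\sinh gt|=b+r\cosh gt$ is quadratic in $r$. Its positive root, and the polar angle $\phi$ in the plane of the orbit, are given by
\begin{equation}
\begin{gathered}
r(t)=\frac{\rho_0^2-b^2}{b\cosh gt-\rho_0v_\parallel\sinh gt+\sqrt{Q}},\\
Q=(\rho_0\cosh gt-bv_\parallel\sinh gt)^2-(\rho_0^2-b^2)\,v_\perp^2\sinh^2gt,\\
(b+r\cosh gt)\,e^{i\phi}=\rho_0+(v_\parallel+iv_\perp)\,r\sinh gt .
\end{gathered}
\label{sph}
\end{equation}
A massive particle has the angular momentum $\gamma\rho_0v_\perp$ per unit mass. When $v_\perp=0$ we get $r=(\rho_0-b)/(\cosh gt-v_\parallel\sinh gt)$. The two solutions of \cite{HC} are the cases $v_\parallel=0$ and $v_\parallel=-1$.

We return to an arbitrary hole. From $r^2=\lambda^2-\eta^2$ one has
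\begin{equation}
r^2+(1-v^2)\,\eta^2=F(\eta)\equiv\min_{y\in K}\big[\,|x_0-y|^2+2\eta\,v\cdot(x_0-y)\,\big].
\label{F}
\end{equation}
Being a minimum of affine functions, $F$ is concave.

Consider first a massive particle. Solving $\lambda=|\eta|$ by means of \eqref{dist}, and maximizing \eqref{geod} over $t$, we find
\begin{equation}
T_\pm=\max_n\frac{p(n)}{1\mp v\cdot n},\qquad r_{\max}=\max_n\frac{p(n)}{\sqrt{1-(v\cdot n)^2}} .
\label{T}
\end{equation}
The particle spends the finite proper time $\Delta\tau=(T_++T_-)/\gamma$ outside the horizon. By \eqref{F}, $r^2=F-\tau^2$ is strictly concave in $\tau$. There is consequently a single turning point $\tau_*$, and there are no bound orbits. The function $r^2+(\tau-\tau_*)^2$ is still concave and is stationary at $\tau_*$, so that
\begin{equation}
r^2\le r_{\max}^2-(\tau-\tau_*)^2 .
\end{equation}
This gives $\Delta\tau\le2r_{\max}$.

For a lower bound, let $n_*$ be the angular position of the turning point. It realizes the second maximum in \eqref{T}, and $\tanh gt=v\cdot n_*$ there. The static observer at that event assigns to the particle the Lorentz factor $\gamma_*=\gamma\sqrt{1-(v\cdot n_*)^2}$. Taking $n_*$ as a trial direction in both $T_+$ and $T_-$, we obtain \emph{for every hole and every timelike geodesic}
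\begin{equation}
\frac{2r_{\max}}{\gamma_*}\le\Delta\tau\le2r_{\max}.
\label{life}
\end{equation}

The upper bound is reached exactly when the concave function $r^2+(\tau-\tau_*)^2$ equals $r_{\max}^2$ at both ends, that is, when $F$ is affine. This means that the same point $y$ realizes the minimum in \eqref{F} all along the orbit. If $B>0$, it happens only for radial motion, $n=\mathrm{const}$. The lower bound is sharp as well. For a ball and $v_\parallel=0$ one has $\gamma_*=\gamma$, $r_{\max}=\rho_0-b$ and $(1-v^2)T_\pm^2+2bT_\pm=r_{\max}(2b+r_{\max})$. Thus $T_\pm\to r_{\max}$ when $b\to\infty$ at fixed $r_{\max}$ and $v$.

Consider next a light ray, for which $v=\omega$ is a unit vector and $r^2=F$. The smallest slope in \eqref{F} is $2q$, with $q=p(\omega)$, and it belongs to $y=y(\omega)$ alone. There are three cases.
\begin{itemize}
\item If $q<0$, then $F$ vanishes at a finite $\eta>0$ and the ray is captured.
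\item If $q>0$, then $r\ge qe^{gt}$ by \eqref{geod}, and the ray goes to $r=\infty$.
\item If $q=0$, then $F$ is non-decreasing and at most $|x_0-y(\omega)|^2$. The minimizer in \eqref{F} satisfies $\omega\cdot(x_0-y)=O(1/\eta)$ and hence tends to $y(\omega)$. The ray approaches the finite radius $r=|x_0-y(\omega)|$.
\end{itemize}
We say that the ray escapes if $q\ge0$. At any of its events $q=x\cdot\omega-\eta-h(\omega)$. Therefore \emph{a photon sent from $(t,r,n)$ in the inertial direction $\omega$ escapes if and only if}
\begin{equation}
D(\omega,n)\equiv h(\omega)-y(n)\cdot\omega+\lambda z\le U,\qquad z\equiv1-n\cdot\omega .
\label{esc}
\end{equation}

Let $z'$ denote the value of $z$ in the frame of the static observer. The aberration formula is
\begin{equation}
z'=\frac{e^{gt}z}{e^{-gt}+z\sinh gt},\qquad \frac{dz'}{dz}=\frac1{(e^{-gt}+z\sinh gt)^2}.
\label{aber}
\end{equation}
For $\omega\ne n$ it turns \eqref{esc} into
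\begin{equation}
z'\le\frac{V}{V+\mathcal R},\qquad \mathcal R=\frac{h(\omega)-y(n)\cdot\omega}{z}\ge0 .
\label{cone}
\end{equation}
For a ball $\mathcal R=b$, and the escape cone is circular. Since $z'$ is uniformly distributed on $[0,2]$ for isotropic emission, the escape probability in spherical Rindler space is
\begin{equation}
P=\frac{V}{2(b+V)}.
\label{Psph}
\end{equation}

\section{Escaping light and the shape of the horizon}
Fix $t$ and $r$. The surface $\Sigma$ of constant $t$ and $r$ bounds the body $L$ of points within distance $\lambda$ of $K$. For this body we write
\begin{equation}
H=h+\lambda,\quad Y=y+\lambda n,\quad C=B+\lambda>0,\quad R=b+\lambda .
\end{equation}
Then $D=H(\omega)-Y(n)\cdot\omega$ is the depth of the point $Y(n)$ below the tangent plane at $Y(\omega)$. By \eqref{esc}, the points of $\Sigma$ from which light escapes in the direction $\omega$ form a cap of height $U$.

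Let $S$, $\sigma$ and $\mathcal V$ be the curved area, the base area and the volume of the cap of height $\delta$ in the direction $\omega$. We take $0<\delta<2\lambda$, so that $\delta$ is less than every width of $L$. The average over $\omega$, with the measure $d\omega/4\pi$, is denoted by $\langle\cdot\rangle$.

We begin with a single cap. Let $e(\theta)$ run around the unit circle orthogonal to $\omega$, with $f=de/d\theta=\omega\times e$. For $0<\alpha<\pi$ put
\begin{equation}
n=\omega\cos\alpha+e\sin\alpha,\qquad Y(n)-Y(\omega)=-s\,\omega+k\,e+m\,f .
\end{equation}
Here $s=D$. With $\mu=\partial_\alpha n\cdot C\,\partial_\alpha n>0$, the relation $dY=C\,dn$ gives
\begin{equation}
\partial_\alpha s=\mu\sin\alpha,\qquad\partial_\alpha k=\mu\cos\alpha .
\end{equation}
The cap is therefore of the form $\alpha\le\alpha_\delta(\theta)$. Moreover, $(s,\theta)$ may be used as coordinates on it, and in these coordinates $k_s=\cot\alpha$.

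The plane section of $L$ at depth $s$ has the outward normal $e$ at the point $Y(n)$. Thus $k(s,\cdot)$ is its support function, $m=k_\theta$, and its line element is $(k+k_{\theta\theta})\,d\theta$. It follows that
\begin{equation}
\sigma=\frac12\int(k^2-m^2)\big|_{s=\delta}\,d\theta,\qquad
S=\int_0^\delta ds\int\frac{k+k_{\theta\theta}}{\sin\alpha}\,d\theta .
\label{sigS}
\end{equation}
From $1/\sin\alpha=\sqrt{1+k_s^2}$ we have $\partial_\theta(1/\sin\alpha)=m_s\cos\alpha$. An integration by parts in $\theta$ replaces $k_{\theta\theta}/\sin\alpha$ by $-\frac12\cos\alpha\,\partial_s(m^2)$. We now return to the variable $\alpha$, using $ds=\mu\sin\alpha\,d\alpha$, and integrate this term by parts once more. As $m=0$ at $\alpha=0$, the result is
\begin{equation}
\begin{gathered}
S=\int d\theta\int_0^{\alpha_\delta}k\mu\,d\alpha-\frac12\int M\,d\theta,\\
M=\big(m^2\cos\alpha\big)\big|_{\alpha_\delta}+\int_0^{\alpha_\delta}m^2\sin\alpha\,d\alpha .
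\end{gathered}
\label{S}
\end{equation}

The terms containing $k$ can be averaged exactly. We pass to plane projections, as in the Cauchy--Kubota formulas \cite{RS}. The invariant measure on the frames $(\omega,e,f)$ is $d\omega\,d\theta=df\,d\varphi$, where $\varphi$ is the polar angle of $\omega$ in the plane orthogonal to $f$.

Keep $f$ fixed. Then $e=d\omega/d\varphi$, and $n$ lies in the same plane, at the angle $\psi=\varphi+\alpha$. The quantity $\mu=\mu(\psi)=H+H_{\psi\psi}$ is the radius of curvature of the projection of $L$ on that plane. The perimeter $\ell_f$ of the projection satisfies
\begin{equation}
\ell_f=\int\mu\,d\psi=\int H\,d\psi,\qquad\int\ell_f\,df=8\pi^2R .
\label{cauchy}
\end{equation}
At fixed $\psi$,
\begin{equation}
\frac{\partial D}{\partial\varphi}=\big(Y(\omega)-Y(n)\big)\cdot e=-k .
\end{equation}
Now $D$ vanishes at $\varphi=\psi$, while at $\varphi=\psi-\pi$ it is a width of $L$ and exceeds $\delta$. Changing the order of integration, we get
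\begin{equation}
\int d\varphi\int_0^{\alpha_\delta}k\mu\,d\alpha
=-\int d\psi\,\mu(\psi)\int_{\psi-\pi}^{\psi}\partial_\varphi\min(D,\delta)\,d\varphi=\delta\,\ell_f .
\label{planar1}
\end{equation}

For the base area, regard $k$ as a function of $\varphi$ and of the depth $\delta$. The projection of $Y(\omega)-\delta\omega+ke$ moves along the projected contour as $\varphi$ varies. Its velocity $(\mu(\varphi)-\delta+k_\varphi)\,e-k\omega$ is therefore orthogonal to $n$, whence
\begin{equation}
\mu(\varphi)-\delta+k_\varphi=k\cot\alpha=\tfrac12\,\partial_\delta(k^2).
\end{equation}
Integrating over $\varphi$ and then over the depth, one finds
\begin{equation}
\frac12\int k^2d\varphi=\delta\,\ell_f-\pi\delta^2 .
\label{planar2}
\end{equation}
This last identity is an instance of Mamikon's theorem on sweeping tangents \cite{AM}, applied to the inner parallel curve.

Inserting \eqref{cauchy}, \eqref{planar1} and \eqref{planar2} in \eqref{sigS} and \eqref{S}, we arrive at the exact formulas
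\begin{align}
\langle S\rangle&=2\pi R\,\delta-\frac1{8\pi}\int M\,d\omega\,d\theta,\label{avS}\\
\langle\sigma\rangle&=\pi\delta\,(2R-\delta)-\frac1{8\pi}\int m^2\big|_{\alpha_\delta}\,d\omega\,d\theta .\label{avsig}
\end{align}
By \eqref{esc}, $D\ge\lambda(1-\cos\alpha)$. For $\delta\le\lambda$ this implies $\cos\alpha_\delta\ge0$, and so $M\ge0$. Also $\mathcal V$ is the integral of $\sigma$ over the depth. We conclude that
\begin{align}
\langle S\rangle&\le2\pi R\,\delta &&(0<\delta\le\lambda),\label{capS}\\
\langle\mathcal V\rangle&\le\pi\delta^2\,(R-\delta/3)&&(0<\delta<2\lambda).\label{capV}
\end{align}
Equality in either of them forces $m=0$ for all frames and all $\alpha<\alpha_\delta$. But $\partial_\alpha m=f\cdot C(\omega)\,e$ at $\alpha=0$, so every point of $\Sigma$ is then umbilic and $\Sigma$ is a sphere. Conversely, $m$ vanishes for a sphere. \emph{Equality holds in \eqref{capS} or \eqref{capV} exactly when $K$ is a ball}, possibly of zero radius.

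We apply this first to a photon gas of unit density, homogeneous and isotropic in the inertial frame. Let $N(t,r)$ count the photons that escape and whose radial coordinate at the Rindler time $t$ is at most $r$. By \eqref{geod}, the second condition says that $x=x_0+\omega\eta$ belongs to $L$, where $\eta=r\sinh gt$. The first says that $x\cdot\omega\ge H(\omega)-U$. Hence $N=\langle\mathcal V\rangle$ with $\delta=U<2\lambda$, and \emph{for all $t$ and $r$}
\begin{equation}
N(t,r)\le\pi r^2e^{-2gt}\Big(b+r\cosh gt-\frac r3\,e^{-gt}\Big),
\label{N}
\end{equation}
\emph{with equality only for the spherical hole.}

We turn to light emitted by the static observers on $\Sigma$, for $t\ge0$. In this case $U\le\lambda$. Let $w(z)$ be any positive, continuous and non-increasing angular distribution in the inertial frame. The escaping part of the emission is
\begin{equation}
J=\int_\Sigma dA\int_{D\le U}w(z)\,\frac{d\omega}{4\pi}.
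\end{equation}
Put $z_*=U/R$, $w_*=w(z_*)$ and $I=\int_0^{z_*}(w-w_*)\,dz\ge0$. We use $w\le\max(w-w_*,0)+w_*$, and extend the integral of the first term to all directions. The integral of the second term is $w_*\langle S\rangle$, with $\delta=U$. Thus $J\le\frac12AI+w_*\langle S\rangle$, and \eqref{steiner} and \eqref{capS} yield
\begin{equation}
J\le2\pi R^2\int_0^{z_*}w\,dz-\frac12\,(4\pi b^2-\mathcal A)\,I .
\label{J}
\end{equation}
For a ball $D=Rz$ and $\mathcal A=4\pi b^2$, so \eqref{J} is an equality. For any other hole it is strict, because \eqref{capS} is strict.

Isotropic emission in the observer's own frame corresponds to $w=dz'/dz$, which by \eqref{aber} is non-increasing for $t\ge0$. Since $R+\eta=b+V$, one has
\begin{equation}
\int_0^{z_*}w\,dz=\frac V{b+V},\qquad z_*w_*=\frac{VR}{(b+V)^2},\qquad I=\frac{V\eta}{(b+V)^2}.
\end{equation}
Therefore, \emph{for every hole, every $r>0$ and every $t\ge0$,}
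\begin{equation}
\int_\Sigma P\,dA\le\frac{2\pi R^2\,V}{b+V}-(4\pi b^2-\mathcal A)\,\frac{V\eta}{2(b+V)^2},
\label{final}
\end{equation}
\emph{with equality only for the spherical hole.} This proves \eqref{main}. It also bounds the loss of light from below in terms of the area deficit of the horizon. The choice $w=(e^{-gt}+z\sinh gt)^{-3}$ in \eqref{J} shows that the sphere maximizes the escaping energy as well.

Some restriction on $t$ is necessary in \eqref{main}. Let $t\to-\infty$ with $K$ and $V$ fixed. By \eqref{aber}, every direction with $z'>0$ in the observer's frame has $\omega\to-n$. Then $\mathcal R$ tends to the half-width $\beta(n)=[h(n)+h(-n)]/2$, while $dA/R^2\to dn$. From \eqref{cone} and dominated convergence,
\begin{equation}
\frac1{R^2}\int_\Sigma P\,dA\longrightarrow\int\frac{V\,dn}{2(V+\beta(n))}.
\end{equation}
The mean of $\beta$ is $b$. By Jensen's inequality the limit exceeds $2\pi V/(b+V)$ unless $K$ has constant width. For all other holes, \eqref{main} is reversed at sufficiently early times.

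\section{Geodesics in Huang--Sun spacetime}
The frame of \cite{HS} is related to the inertial spherical coordinates $(\eta,\rho)$ by $g\eta=\sinh gt$ and $\rho=r+(\cosh gt-1)/g$. Its metric is
\begin{equation}
ds^2=-dt^2+2\sinh gt\,dt\,dr+dr^2+\rho^2d\Omega^2 .
\end{equation}
In the plane of the orbit, a causal line is $\rho e^{i\phi}=\rho_0+(v_\parallel+iv_\perp)\eta$. \emph{The general causal geodesic is thus}
\begin{equation}
\begin{gathered}
g\,r(t)=1-\cosh gt+\sqrt{(g\rho_0+v_\parallel\sinh gt)^2+v_\perp^2\sinh^2gt},\\
\phi(t)=\arg\big[\,g\rho_0+(v_\parallel+iv_\perp)\sinh gt\,\big],
\end{gathered}
\label{HSg}
\end{equation}
with $\tau=\sinh gt/(g\gamma)$ for a massive particle.

Even for radial motion, \eqref{HSg} has one parameter more than the solution of \cite{HC}. The first integral $\dot r+\dot t\sinh gt$, where the dot means $d/d\tau$, was set to zero there. In general it equals $\gamma v_\parallel$, and the normalization of the four-velocity only requires $\dot t\cosh gt=\gamma$.

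Unlike in Sec.\ 3, an orbit may have several turning points. For $v_\parallel=0$,
\begin{equation}
\frac{dr}{d\eta}=\eta\left(\frac{v^2}{\sqrt{\rho_0^2+v^2\eta^2}}-\frac1{\sqrt{g^{-2}+\eta^2}}\right).
\end{equation}
If $0<g\rho_0<v^2<1$, then $r$ has a minimum at $t=0$ and two maxima, located at
\begin{equation}
\sinh^2gt=\frac{v^4-g^2\rho_0^2}{v^2(1-v^2)} .
\end{equation}
For light, \eqref{HSg} gives the finite limit $r\to1/g+\rho_0v_\parallel$ as $t\to\infty$, whatever the angular momentum.

\section{Conclusions}
Eq.\ \eqref{geod} gives the free motion of particles and light around any smooth convex Rindler hole. Eqs.\ \eqref{sph} and \eqref{HSg} complete the radial solutions of \cite{HC} in the two spherical frames. Every massive particle leaves the Rindler region after a proper time bounded by \eqref{life}, whereas the fate of a light ray is decided by the sign of $x_0\cdot\omega-h(\omega)$.

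The surface gravity and the radial trajectories are the same for all these horizons, but the non-radial rays distinguish them. By \eqref{N} and \eqref{final}, spherical Rindler space is the unique one that lets the most light escape at given mean width, the second statement holding for $t\ge0$. Our proof uses the fact that the cap bases are two-dimensional, and we have not settled the corresponding question in higher dimensions. We also leave open whether the mean width can be replaced by the area of the emitting surface.

\begin{thebibliography}{99}
\bibitem{BCCB} V. Balasubramanian, B. D. Chowdhury, B. Czech and J. de Boer, \emph{The entropy of a hole in spacetime}, arXiv:1305.0856.
\bibitem{HS} C.-G. Huang and J.-R. Sun, \emph{Thermodynamic properties of spherically-symmetric, uniformly-accelerated reference frames}, arXiv:gr-qc/0701078.
\bibitem{HG} C.-G. Huang and H.-Y. Guo, Int. J. Mod. Phys. D 15, 1035 (2006), arXiv:gr-qc/0604008.
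\bibitem{HC} H. Culetu, \emph{On geodesics in spherical Rindler space}, arXiv:2404.14621.
\bibitem{JPSW} X.-X. Ju, W.-B. Pan, Y.-W. Sun and Y.-T. Wang, \emph{Generalized Rindler wedge and holographic observer concordance}, arXiv:2302.03340.
\bibitem{PK} K. Paithankar and S. Kolekar, \emph{Rindler horizons in the Schwarzschild spacetime}, arXiv:1906.05134.
\bibitem{EL} E. A. Le\'on, \emph{The Spherical-Rindler framework: from compact Minkowski regions to black-hole and cosmological solutions}, arXiv:2601.20971.
\bibitem{JS} J. L. Synge, Mon. Not. R. Astron. Soc. 131, 463 (1966).
\bibitem{ML} M. Lai, \emph{The sphere is the only closed surface satisfying the fixed-width Archimedean property}, arXiv:2610.01550.
\bibitem{GHL} M. Ghomi, R. Howard and M. Lai, \emph{A converse to the Archimedes sphere theorem}, arXiv:2610.06261.
\bibitem{RS} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press (2014).
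\bibitem{AM} T. M. Apostol and M. A. Mnatsakanian, \emph{New Horizons in Geometry}, Mathematical Association of America (2012).
\end{thebibliography}

\end{document}
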